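\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\oD}{\overline{\mathbb{D}}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Nirenberg problem on the circle]{Classification and finiteness of flat conformal metrics of the disk with prescribed geodesic curvature}
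\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider flat conformal metrics of the disk with prescribed geodesic curvature $h$, that is, the Nirenberg problem on the circle. We solve this problem for all trigonometric polynomials $h$, with no restriction on the degree or the sign. If $h$ has degree $m\geq2$, every solution is exactly a sum of $m$ bubbles and a constant, and the centers solve an algebraic system. This gives a necessary and sufficient condition for existence on a dense class of curvatures. The number of solutions is at most $\binom{2m}{m}-2m$, and it equals $2^m-m-1$ for an explicit family. We also prove that there are finitely many solutions for every nonconstant analytic $h$ with rational logarithmic derivative. Neither a mass bound nor a nondegeneracy condition is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The Nirenberg problem asks which functions on the round sphere are Gaussian curvatures of conformal metrics. Its study has produced obstructions (\cite{KW}) and many sufficient conditions, based on symmetry, min-max methods or degree theory (see for instance \cite{Moser, CY, CGY}). Conditions that are both necessary and sufficient are known only for special families, such as nondegenerate rotationally symmetric functions (\cite{CL}). The general existence results depend on the compactness of the set of solutions, which is obtained by excluding the points where a bubble could form.

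\medskip

On the unit disk $\D$ one prescribes the Gaussian curvature $K$ and the geodesic curvature $h$ of the metric $e^u|dz|^2$, and the equation is
\begin{equation}\label{full}
\left\{\begin{array}{ll}
-\Delta u = 2Ke^u & \text{in } \D,\\[2pt]
\de_\nu u+2 = 2he^{u/2} & \text{on } \de\D.
\end{array}\right.
\end{equation}
Its blow-up analysis is due to Jevnikar, L\'opez-Soriano, Medina and Ruiz \cite{JLMR}. Let $H$ be the harmonic extension of $h$. They show that if the curvatures converge in $C^2$, and the area and the length are bounded, then an unbounded sequence of solutions concentrates as one bubble at a point $p\in\de\D$ which is critical for $\Phi=H+\sqrt{H^2+K}$. Existence theorems in terms of $\Phi$ have since been proved by Ruiz \cite{Ruiz}, by Struwe \cite{Struwe} and, for $K<0$, by L\'opez-Soriano, Reyes-S\'anchez and Ruiz \cite{LRR}.

\medskip

The nonlocal character of $\Phi$ is already present in the flat case $K=0$:
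\begin{equation}\label{flat}
\left\{\begin{array}{ll}
\Delta u = 0 & \text{in } \D,\\[2pt]
\de_\nu u+2 = 2he^{u/2} & \text{on } \de\D.
\end{array}\right.
\end{equation}
For the trace $f$ of $u/2$ this reads $(-\Delta)^{1/2}f+1=he^f$, the Nirenberg problem on $\mathbb{S}^1$. Sufficient conditions for existence can be found in \cite{ChLiu, LiuHuang, Gehrig}, and compactness is studied in \cite{GuoLiu, DLMR}. The conditions of \cite{JLMR} on the blow-up point become
\begin{equation}\label{blowcond}
h(p)>0,\qquad \nabla H(p)=0,
\end{equation}
and blowing-up families are built in \cite{BMP} under nondegeneracy assumptions. For the corresponding equation on the line, \cite{AL} proves a uniqueness theorem for symmetric decreasing curvatures, and \cite{BCFP} finds multiple solutions for nearly constant ones.

These works leave three questions open. Exactly which functions $h$ are curvatures? How many solutions are there? Does compactness fail, for a fixed nonconstant $h$, when \eqref{blowcond} holds somewhere? Our aim is to answer them on classes of curvatures that are dense in $C^\infty(\de\D)$. This is possible because \eqref{flat} turns out to be exactly solvable.

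\medskip

Recall that the solutions for $h=1$ are the bubbles
$$U_a(z):=2\log\frac{1-|a|^2}{|1-\overline a z|^2},\qquad a\in\D.$$
We call a solution $u$ nondegenerate if $\dot u=0$ is the only harmonic function with $\de_\nu\dot u=he^{u/2}\dot u$ on $\de\D$. Our first result is the following.

\begin{theorem}\label{main}
Let $h$ be a real trigonometric polynomial of degree $m\geq 2$.
\begin{enumerate}
\item[i)] A function $u$ solves \eqref{flat} if and only if
\begin{equation}\label{form}
u(z)=2\log c-4\sum_{j=1}^m\log|1-\overline{a_j}z|=\sum_{j=1}^mU_{a_j}(z)+\mathrm{const},
\end{equation}
where $c>0$ and $a_1,\dots,a_m\in\D\setminus\{0\}$ are such that, on $\de\D$,
\begin{equation}\label{system}
c\,h(z)=\Big(\sum_{j=1}^m\frac{1-|a_j|^2}{|1-\overline{a_j}z|^2}-(m-1)\Big)\prod_{j=1}^m|1-\overline{a_j}z|^2.
\end{equation}
\item[ii)] Problem \eqref{flat} has at most $\binom{2m}{m}-2m$ solutions.
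\item[iii)] Let $\zeta_1,\dots,\zeta_m\in\de\D$ be distinct, and let
\begin{equation}\label{hdelta}
h=h_\delta:=\delta-\prod_{j=1}^m|z-\zeta_j|^2 .
\end{equation}
If $\delta>0$ is small enough, \eqref{flat} has exactly $2^m-m-1$ solutions, and all of them are nondegenerate.
\end{enumerate}
\end{theorem}

Identity \eqref{system} is a system of $2m+1$ real algebraic equations in $2m+1$ real unknowns, and its solvability is necessary and sufficient for existence. By the Tarski--Seidenberg theorem, the number of solutions is therefore decided by the signs of finitely many polynomials in the Fourier coefficients of $h$, which can be computed for each $m$. In degree one there are no solutions, and in degree two the answer is as follows. The normalization below is reached by a rotation and a multiplication by a positive constant.

\begin{corollary}\label{two}
Let $h=\alpha-4\beta_1\cos\theta-4\beta_2\sin\theta-2\cos2\theta$ and $\beta=\beta_1+i\beta_2$. The solutions of \eqref{flat} are given by $e^{u/2}=t\,|1+\beta z+tz^2|^{-2}$, where $t\in(0,1)$ satisfies
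$$3t^2+\alpha t+|\beta|^2-1=0,\qquad \frac{\beta_1^2}{(1+t)^2}+\frac{\beta_2^2}{(1-t)^2}<1.$$
\end{corollary}

For instance, $h=\alpha-5\cos\theta-2\cos2\theta$ is a curvature if and only if
$$-\tfrac{57}{16}<\alpha\leq-\tfrac{3\sqrt3}{2},$$
and there are two solutions when $-3<\alpha<-\frac{3\sqrt3}{2}$. In this family $\nabla H$ does not depend on $\alpha$ and has no zeros in $\oD$. The signs of $h$ at its critical points are also the same for all $\alpha\in(-3,7)$. The upper threshold is thus invisible to criteria based on these data.

\medskip

Together with \cite{JLMR}, Theorem \ref{main} also determines the solutions for a generic positive curvature.

\begin{corollary}\label{generic}
There is an open and dense subset of $\{h\in H^3(\de\D):\,h>0\}$ whose elements have the following property. For all large $m$, problem \eqref{flat} has the same finite number of solutions for $h$ and for its $m$-th Fourier partial sum. The solutions for $h$ are the limits, as $m\to+\infty$, of the solutions \eqref{form} for the partial sums.
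\end{corollary}

Our second result concerns compactness. If $h$ is real analytic, we use the same letter for its holomorphic extension to a neighborhood of $\de\D$.

\begin{theorem}\label{finite}
Let $h:\de\D\to\R$ be real analytic and nonconstant, and assume that $h'/h$ is a rational function of $z$. Then \eqref{flat} has finitely many solutions.
\end{theorem}

This class contains the nonconstant real rational functions without poles on $\de\D$, their exponentials, and the functions $|z-a|^{s}$ with $0<|a|<1$, $s\neq 0$. It is invariant under the conformal group of the disk. The function $h$ may change sign, have degenerate zeros and satisfy \eqref{blowcond}. In the last case there do exist blowing-up solutions for curvatures tending to $h$ (Proposition \ref{converse}), so Theorem \ref{finite} cannot come from an estimate that is stable under perturbation. Within this class, compactness fails only for the positive constants and for $h=0$ is vacuous.

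\medskip

The proofs start by writing $e^{-u/2}=|y|^2$ with $y$ holomorphic. Then \eqref{flat} says that $h$ is the Wronskian of $y$ and its reflection. Geometrically, the Gauss map of the boundary curve extends to the disk with singularities only where $h$ has them. For a trigonometric polynomial this map is rational, and we arrive at the classical problem of finding rational functions with given critical points (\cite{EH, Goldberg, Scherbak}). In Theorem \ref{finite} we obtain instead a linear differential equation with finitely many accessory parameters. We allow these to be complex and study them at infinity.

\begin{remarks}$ $
\begin{enumerate}
\item By the implicit function theorem, \eqref{full} has at least $2^m-m-1$ solutions for all $(K,h)$ close to $(0,h_\delta)$, although $h_\delta$ has only $2m$ critical points. These solutions are analogous to the large metrics found on closed surfaces in \cite{BGS, dPR}. Here we also show that there are no others for $(0,h_\delta)$.

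\item Continuation across the boundary is a known tool for constant coefficients, see \cite{AT, GM}. Wronskians of polynomials are used for a planar Liouville equation in \cite{ALN}. The plan of proving finiteness through the asymptotics of accessory parameters goes back to Eremenko \cite{Eremenko} for spherical cone metrics, where the general case has been settled by Tan \cite{Tan}. Subharmonic limits of solutions are standard in Heine--Stieltjes theory (\cite{MFR}). To our knowledge, the reduction of \eqref{flat} with variable $h$ to such problems is new.

\item Our method needs $K=0$. We do not know whether Theorem \ref{finite} holds for all nonconstant analytic $h$. The bound in ii) is attained for $m=2$; for larger $m$ we only know that the maximal number of solutions lies between the values in ii) and iii).
\end{enumerate}
\end{remarks}

Section \ref{sec:prelim} introduces the quadratic formulation of the problem. In Section \ref{sec:poly} we prove i) and ii) of Theorem \ref{main} and the two corollaries, and in Section \ref{sec:count} we prove iii). Section \ref{sec:finite} contains the proof of Theorem \ref{finite}. It uses a classical asymptotic lemma, which is proved in the Appendix.

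\medskip

{\bf Notations.} We write $z=e^{i\theta}$ on $\de\D$ and $\sD:=-i\,d/d\theta$. The Fourier coefficients of $g$ are $\hat g_j$. We denote by $\cA$ the algebra of holomorphic functions in $\D$ that are smooth in $\oD$, and we set
$$\cA^+:=\{y\in\cA:\ y\neq0\text{ in }\oD,\ y(0)>0\}.$$
The space of complex polynomials of degree at most $n$ is $\C_n[z]$, and that of real trigonometric polynomials of degree at most $n$ is $\mathcal T_n$. Solutions are classical; by elliptic regularity they are smooth in $\oD$ when $h$ is smooth.

\section{Preliminaries}\label{sec:prelim}

\subsection{A quadratic formulation}

For $\rho\in\R$ and $y\in\cA$ define, on $\de\D$,
$$W_\rho(y):=\rho|y|^2-2\re(zy'\,\overline y),\qquad W:=W_1 .$$

\begin{lemma}\label{basic}
\begin{enumerate}
\item[a)] The map $y\mapsto f=-\log|y|^2$ is a bijection from $\cA^+$ onto the harmonic functions that are smooth in $\oD$, and
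\begin{equation}\label{Wf}
W_\rho(y)=e^{-f}(\de_\nu f+\rho).
\end{equation}
In particular, $u=2f$ solves \eqref{flat} if and only if $W(y)=h$.
\item[b)] For $y\in\cA$ and $a\in\C$,
\begin{equation}\label{factor}
W_\rho\big((1-\overline az)y\big)=|1-\overline az|^2\,W_{\rho-1}(y)+(1-|a|^2)|y|^2.
\end{equation}
\item[c)] For $y\in\cA$ and $k\geq0$, the $k$-th Fourier coefficient of $W(y)$ is
\begin{equation}\label{fourier}
\sum_{j\geq0}(1-k-2j)\,\hat y_{j+k}\,\overline{\hat y_j}.
\end{equation}
\item[d)] If $y\in\cA$ has no zeros on $\de\D$, then
\begin{equation}\label{key}
(\sD+\rho)\,\frac{\overline y}{y}=\frac{W_\rho(y)}{y^2}\quad\text{on }\de\D.
\end{equation}
\item[e)] For $y\in\cA$, let $y_1(z):=y(z)$ and $y_2(z):=z\,\overline{y(1/\overline z)}$. Then
\begin{equation}\label{wronskian}
y_1y_2'-y_1'y_2=W(y)\quad\text{on }\de\D.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
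The inverse map in a) is $y=e^{-(f+i\tilde f)/2}$, where $\tilde f$ is the harmonic conjugate of $f$ with $\tilde f(0)=0$. Formula \eqref{Wf} holds because $2\re(zy'\overline y)=\de_\nu|y|^2$. For b) we use that
$$2\re\big(\overline az(1-a\overline z)\big)=1-|a|^2-|1-\overline az|^2\quad\text{on }\de\D.$$
Finally, $\sD y=zy'$ and $\sD\overline y=-\overline{zy'}$, so that
$$W_\rho(y)=\rho\,y\overline y+y\,\sD\overline y-\overline y\,\sD y.$$
This gives c) and d). It also gives e), since $y_2=z\overline y$ on $\de\D$.
\end{proof}

The map $\Psi$ with $\Psi'=y^{-2}$ is an isometric immersion of $(\oD,e^u|dz|^2)$ in the plane, as in \cite{DLMR}. The unit normal of its boundary is $z\overline y/y=y_2/y_1$. Thus \eqref{key} with $\rho=1$ is the Frenet equation of that curve.

\subsection{A converse to the blow-up condition}

The following result is not needed later. It shows that \eqref{blowcond} is sufficient for blow-up, without the nondegeneracy required in \cite{BMP}, if we are free to choose the perturbation of $h$.

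\begin{proposition}\label{converse}
Let $h\in C^\infty(\de\D)$ satisfy \eqref{blowcond} at $p\in\de\D$. Then there are $g\in C^\infty(\de\D)$ and, for small $\e>0$, solutions $u_\e$ of \eqref{flat} with curvature $h+\e^2g$, such that $u_\e(p)\to+\infty$ as $\e\to0$.
\end{proposition}

\begin{proof}
We may assume $p=1$. Let $\mathcal H\in\cA$ satisfy $\re\mathcal H=H$ and $\mathcal H(1)=h(1)$. Since $\mathcal H'(1)=0$, the function
$$\eta(z):=\frac{h(1)}2-\frac{z-1}{2}\int_1^z\frac{\mathcal H(t)-h(1)}{(t-1)^2}\,dt$$
belongs to $\cA$, and $\eta-(z-1)\eta'=\mathcal H/2$. We have $W(1-z)=0$, and the differential of $W$ at $1-z$ is $\eta\mapsto2\re(\eta-(z-1)\eta')$. Hence $y_\e:=\e^{-1}(1-z)+\e\eta$ satisfies
$$W(y_\e)=h+\e^2W(\eta).$$
As $\eta(1)>0$, we have $\re y_\e>0$ in $\oD$ for small $\e$. So $u_\e=-2\log|y_\e|^2$ is a solution, and $y_\e(1)\to0$.
\end{proof}

\section{Polynomial curvatures}\label{sec:poly}

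The classification rests on the next proposition. The values $\rho\neq1$ and the linearized statement will be used in Section \ref{sec:count}.

\begin{proposition}\label{rigid}
Let $n\geq0$, $\rho<n+1$ and $y\in\cA^+$. If $W_\rho(y)\in\mathcal T_n$, then $y\in\C_n[z]$. If moreover $\eta\in\cA$ satisfies $dW_\rho(y)\eta=0$, then $\eta\in\C_n[z]$.
\end{proposition}

\begin{proof}
Let $E$ be the space of smooth functions on $\de\D$ whose Fourier coefficients of index less than $-n$ vanish. It is stable under multiplication by elements of $\cA$. Also, $(\sD+\rho)\varphi\in E$ implies $\varphi\in E$, because $j+\rho\neq0$ for $j\leq-n-1$.

Since $y^{-2}\in\cA$, the right-hand side of \eqref{key} is in $E$. Therefore $\overline y/y\in E$, and then $\overline y\in E$. This means that $\hat y_j=0$ for $j>n$.

Differentiating \eqref{key} in the direction $\eta$ we obtain
$$(\sD+\rho)\Big(\frac{\overline\eta}{y}-\frac{\overline y\,\eta}{y^2}\Big)=-\frac{2W_\rho(y)\,\eta}{y^3}\in E.$$
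As $\overline y\eta/y^2\in E$, it follows in the same way that $\overline\eta\in E$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, i)}

Let $y\in\cA^+$ solve $W(y)=h$. By Proposition \ref{rigid}, $y\in\C_m[z]$. By \eqref{fourier}, $\hat h_m=(1-m)\hat y_m\hat y_0$, so $y$ has degree exactly $m$. It has no zeros in $\oD$, and hence
$$y=c^{-1/2}\prod_{j=1}^m(1-\overline{a_j}z),\qquad c>0,\quad 0<|a_j|<1.$$
This is \eqref{form}. For any $y$ of this type, $m$ applications of \eqref{factor} show that $cW(y)$ is the right-hand side of \eqref{system}. Both implications now follow from Lemma \ref{basic}, a). \qed

\medskip

If $h\in\mathcal T_1$, the same argument gives $y\in\C_1[z]$ and $\hat h_1=0$. So there are no solutions in degree one.

\subsection{Proof of Theorem \ref{main}, ii)}

Let $G$ be the Grassmannian of $2$-planes in $\C_{2m-1}[z]$. We use the Pl\"ucker coordinates $p_{ij}$, $0\leq i<j\leq2m-1$, associated with the monomial basis. Let $X\subset G$ be the set of planes that meet nontrivially both $z^{m-1}\C_m[z]$ and $\C_m[z]$. Equivalently, $p_{ij}=0$ whenever $j<m-1$ or $i>m$.

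The variety $X$ is the intersection of two opposite Schubert varieties of codimension $m-2$, and it has dimension $2m$. By Pieri's rule (see \cite[Chapter 9]{Fulton}), its degree is the number of paths from $(0,m-1)$ to $(m,2m-1)$ in the set $\{i<j\}$ which raise one index by one at each step. Along such a path $j-i$ makes $2m$ steps $\pm1$, starts and ends at $m-1$, and stays positive. The reflection principle gives
$$\deg X=\binom{2m}{m}-\binom{2m}{2m-1}=\binom{2m}{m}-2m.$$

The Wronskian of a basis of a plane is the polynomial $\sum_{i<j}(j-i)p_{ij}z^{i+j-1}$, which is never identically zero. On $X$ it involves only the $2m+1$ monomials $z^{m-2},\dots,z^{3m-2}$. Hence the planes of $X$ with Wronskian proportional to $z^{2m-2}h$ form the intersection of $X$ with a linear space $L$, given by $2m$ equations. This intersection misses the hyperplane of $L$ where the Wronskian vanishes, so it is finite. By B\'ezout's theorem it has at most $\deg X$ points.

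Now let $y\in\cA^+$ solve $W(y)=h$, and let $y_1,y_2$ be as in Lemma \ref{basic}, e). By i), $z^{m-1}y_1\in z^{m-1}\C_m[z]$ and $z^{m-1}y_2\in\C_m[z]$. By \eqref{wronskian}, these polynomials span a plane in $X\cap L$. The first one vanishes at $0$, and the second one takes there the value $\overline{\hat y_m}\neq0$. So the plane determines $y$ up to a positive factor, which is fixed by the equation $W(y)=h$. \qed

\subsection{Proof of Corollary \ref{two}}

Here $\hat h_2=-1$, $\hat h_1=-2\overline\beta$ and $\hat h_0=\alpha$. For $y\in\C_2[z]$ with $\hat y_0=t^{-1/2}>0$, the equation $W(y)=h$ becomes, by \eqref{fourier},
$$-\hat y_2\hat y_0=-1,\qquad -2\hat y_2\overline{\hat y_1}=-2\overline\beta,\qquad \hat y_0^2-|\hat y_1|^2-3|\hat y_2|^2=\alpha.$$
That is, $y=t^{-1/2}(1+\beta z+tz^2)$ and $3t^2+\alpha t+|\beta|^2-1=0$. The product of the zeros of $y$ is $1/t$, so $y\in\cA^+$ requires $t<1$. For $0<t<1$, the map $z\mapsto z^{-1}+tz$ sends $\oD\setminus\{0\}$ onto the closed exterior of the ellipse with semiaxes $1+t$ and $1-t$. Hence $y\in\cA^+$ exactly when $-\beta$ lies inside that ellipse. \qed

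\subsection{Proof of Corollary \ref{generic}}

The map
$$\mathcal C:H^4(\de\D)\to H^3(\de\D),\qquad\mathcal C(f)=e^{-f}\big((-\Delta)^{1/2}f+1\big),$$
is smooth and Fredholm of index zero. Let $\mathcal U$ be the open set of positive $h\in H^3(\de\D)$ with $\nabla H\neq0$ on $\de\D$. It is dense among positive functions: the $C^1$ curve $\nabla H(\de\D)$ has measure zero, so it suffices to subtract from $h$ a suitable small linear function.

We claim that $\mathcal C$ is proper over $\mathcal U$. Assume $\mathcal C(f_n)=h_n\to h\in\mathcal U$, and let $u_n$ be the corresponding solutions. Since $\int_{\de\D}h_ne^{f_n}=2\pi$, the lengths are bounded, and so are the areas by Carleman's isoperimetric inequality. Moreover $h_n\to h$ in $C^2$. By \cite[Theorem 1.1]{JLMR}, if $\sup u_n$ were unbounded there would be a point satisfying \eqref{blowcond}, which is excluded. Hence $(-\Delta)^{1/2}f_n$ is uniformly bounded, and so is the oscillation of $f_n$. The integral identity then bounds $f_n$, and a bootstrap gives a subsequence converging in $H^4$.

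By the Sard--Smale theorem and the claim, the regular values of $\mathcal C$ are open and dense in $\mathcal U$. Over a neighborhood of each of them $\mathcal C$ is a finite covering, possibly empty. The Fourier partial sums converge in $H^3$, and the result follows. \qed

\section{An exact multiplicity result}\label{sec:count}

In this section we prove Theorem \ref{main}, iii). Let $\mathcal Y:=\{y\in\C_m[z]:\,y(0)>0\}$. Then $W:\mathcal Y\to\mathcal T_m$ is a map between spaces of real dimension $2m+1$. By Theorem \ref{main}, i), we have to count the points of $W^{-1}(h_\delta)$ with no zeros in $\oD$. We will deform them from $\delta=0$, where they have zeros on $\de\D$.

For $S\subset\{1,\dots,m\}$ we set
$$\pi_S(z):=\prod_{j\in S}(1-\overline{\zeta_j}z),\qquad g_S(z):=\prod_{j\notin S}|z-\zeta_j|^2.$$

\begin{lemma}\label{limit}
For each $S$ with $|S|\geq2$ there is a unique $y_S\in\mathcal Y$ with $W(y_S)=h_0$ whose zeros in $\oD$ are the points $\zeta_j$, $j\in S$. These zeros are simple. Every $y\in\mathcal Y$ with $W(y)=h_0$ and no zeros in $\D$ is one of the $y_S$.
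\end{lemma}

\begin{proof}
Let $y\in\mathcal Y$ have no zeros in $\D$, and let $\omega_1,\dots,\omega_k$ be its zeros on $\de\D$, with multiplicity. Write $y=\tilde y\prod_i(1-\overline{\omega_i}z)$, with $\tilde y\in\cA^+$. By \eqref{factor},
\begin{equation}\label{split}
W(y)=W_{1-k}(\tilde y)\prod_{i=1}^k|z-\omega_i|^2.
\end{equation}
The zeros of $h_0$ are exactly double. Hence $W(y)=h_0$ if and only if $y=\pi_S\tilde y$ for some $S$ with $|S|=k$, and $W_{1-k}(\tilde y)=-g_S$. By \eqref{Wf}, the last equation says that the harmonic function $f=-\log|\tilde y|^2$ satisfies
\begin{equation}\label{convex}
\de_\nu f+g_Se^f=k-1\quad\text{on }\de\D.
\end{equation}
Integration shows that $k\geq2$ is necessary. Conversely, if $k\geq2$, the functional
$$f\mapsto\frac12\int_\D|\nabla f|^2+\int_{\de\D}\big(g_Se^f-(k-1)f\big)$$
is strictly convex on $H^1(\D)$. It is coercive by Jensen's inequality, since $\log g_S$ is integrable. So \eqref{convex} has a unique harmonic solution, which is smooth by the trace Moser--Trudinger inequality and elliptic regularity. By Proposition \ref{rigid} with $\rho=1-k$ and $n=m-k$, the corresponding $\tilde y$ belongs to $\C_{m-k}[z]$. Thus $y_S:=\pi_S\tilde y\in\mathcal Y$.
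\end{proof}

\begin{lemma}\label{nondeg}
The differential of $W:\mathcal Y\to\mathcal T_m$ at $y_S$ is invertible.
\end{lemma}

\begin{proof}
Let $\eta\in\C_m[z]$ satisfy $\eta(0)\in\R$ and $dW(y_S)\eta=0$. Near $\zeta_j$, $j\in S$, consider the functions $\psi=e^{-i\theta/2}y_S$ and $\chi=e^{-i\theta/2}\eta$ of $\theta$. Then
$$h_0=-2\im(\overline\psi\psi_\theta),\qquad \im(\overline\chi\psi_\theta+\overline\psi\chi_\theta)=0.$$
We evaluate the second identity and its derivative at $\zeta_j$, where $\psi=0$, and get
$$\im(\overline\chi\psi_\theta)=\im(\overline\chi\psi_{\theta\theta})=0.$$
At that point $-2\im(\overline{\psi_\theta}\psi_{\theta\theta})=(h_0)_{\theta\theta}\neq0$, so $\psi_\theta$ and $\psi_{\theta\theta}$ are independent over $\R$. Therefore $\eta(\zeta_j)=0$.

We can then write $\eta=\pi_S\tilde\eta$ and $y_S=\pi_S\tilde y$. By \eqref{factor}, $dW_{1-k}(\tilde y)\tilde\eta=0$, where $k=|S|$. By \eqref{Wf} and \eqref{convex}, the harmonic function $\dot f=-2\re(\tilde\eta/\tilde y)$ satisfies $\de_\nu\dot f+g_Se^f\dot f=0$. Testing with $\dot f$ gives $\dot f=0$. So $\tilde\eta/\tilde y$ is an imaginary constant, and it vanishes because $\eta(0)\in\R$.
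\end{proof}

The next lemma is the compactness step.

\begin{lemma}\label{bounded}
Let $\delta_n\to0^+$, and let $y_n\in\mathcal Y\cap\cA^+$ satisfy $W(y_n)=h_{\delta_n}$. Then $y_n$ is bounded in $\C_m[z]$.
\end{lemma}

\begin{proof}
Otherwise, up to a subsequence, $\|y_n\|\to+\infty$ and $y_n/\|y_n\|\to y\neq0$, with $W(y)=0$. By Hurwitz's theorem $y$ has no zeros in $\D$. In the notation of \eqref{split} we have $W_{1-k}(\tilde y)=0$, that is, $\de_\nu f=k-1$. So $k=1$ and $\tilde y$ is constant. Consequently
$$y_n=(1-\overline{a_n}z)\,y_n^\sharp,\qquad a_n\in\D,\quad a_n\to p\in\de\D,\quad y_n^\sharp/y_n^\sharp(0)\to1.$$
By \eqref{factor},
\begin{equation}\label{hn}
h_{\delta_n}=|1-\overline{a_n}z|^2\,W_0(y_n^\sharp)+(1-|a_n|^2)|y_n^\sharp|^2.
\end{equation}
Since $W_0(1)=0$, we have $W_0(y_n^\sharp)=o(|y_n^\sharp(0)|^2)$. Evaluating \eqref{hn} at $a_n/|a_n|$ we find
$$(1-|a_n|^2)\,|y_n^\sharp(0)|^2\,(1+o(1))=h_{\delta_n}(a_n/|a_n|)\leq\delta_n.$$
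So the last term in \eqref{hn} tends to zero uniformly, and $W_0(y_n^\sharp)\to h_0/|z-p|^2$ pointwise on $\de\D\setminus\{p\}$. The convergence is uniform, because these functions lie in the finite dimensional space $\mathcal T_{m-1}$. The limit is nonpositive and not identically zero. On the other hand, \eqref{Wf} gives
$$\int_{\de\D}W_0(y_n^\sharp)\,\frac{|y_n^\sharp(0)|^2}{|y_n^\sharp|^2}=0,$$
so the limit has zero mean. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}, iii)}

By Lemma \ref{nondeg}, for $|S|\geq2$ and small $\delta$ there is a unique $y_{S,\delta}\in\mathcal Y$ near $y_S$ with $W(y_{S,\delta})=h_\delta$. Let us check that $y_{S,\delta}\in\cA^+$ when $\delta>0$.

Near $\oD$, the polynomial $y_{S,\delta}$ has one simple zero close to each $\zeta_j$, $j\in S$, and no others. Fix such a $j$ and write $y_{S,\delta}=(1-\overline az)y^\sharp$, where $a\to\zeta_j$ as $\delta\to0$. For $\delta=0$, \eqref{factor} gives $W_0(y^\sharp)=h_0/|z-\zeta_j|^2$, which is negative at $\zeta_j$. So $W_0(y^\sharp)(\zeta_j)<0$ also for small $\delta$. Evaluating \eqref{factor} at $\zeta_j$ we obtain
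$$0<\delta=h_\delta(\zeta_j)\leq(1-|a|^2)\,|y^\sharp(\zeta_j)|^2.$$
Hence $|a|<1$, and the zero $1/\overline a$ lies outside $\oD$.

This gives $2^m-m-1$ different solutions. If there were others along a sequence $\delta_n\to0^+$, a subsequence of them would converge, by Lemma \ref{bounded}. The limit would satisfy $W(y)=h_0$ and have no zeros in $\D$, so it would be some $y_S$ by Lemma \ref{limit}. This contradicts the local uniqueness of $y_{S,\delta}$.

Finally, let $\dot u$ solve the linearized problem at the solution given by $y=y_{S,\delta}$. Take $\varphi\in\cA$ with $\re\varphi=-\dot u/4$ and $\varphi(0)\in\R$. Then $\eta=y\varphi$ satisfies $dW(y)\eta=0$, and $\eta\in\C_m[z]$ by Proposition \ref{rigid}. The differential of $W|_{\mathcal Y}$ at $y$ is invertible for small $\delta$, so $\eta=0$ and $\dot u=0$. \qed

\section{Proof of Theorem \ref{finite}}\label{sec:finite}

Let $h$ be as in Theorem \ref{finite}, holomorphic in $\{r_0<|z|<1/r_0\}$. Write
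$$b:=h'/h=P/Q$$
with coprime polynomials $P$, $Q$. Fix $r_0<r_1<r_2<1$ such that $h$ has no zeros in $\{r_1\leq|z|\leq r_2\}$, and put $r=\sqrt{r_1r_2}$ and
$$\Omega_1=\{|z|<r_2\},\quad\Omega_2=\{|z|>r_1\},\quad\Omega=\Omega_1\cap\Omega_2,\quad\Gamma=\{|z|=r\}.$$
Let $\cV$ be the space of functions $R/Q$, where $R$ is a complex polynomial of degree at most $\max\{\deg P,\deg Q\}$. We fix a norm on $\cV$. For $v\in\cV$ consider the equation
\begin{equation}\label{ode}
y''-by'=vy.
\end{equation}
It is regular in $\Omega$, and there the Wronskian of two solutions is a constant multiple of $h$.

A nonzero solution of \eqref{ode} will be called \emph{inner} if it is holomorphic in $\Omega_1$, and \emph{outer} if it is holomorphic in $\Omega_2$ and $O(|z|)$ at infinity. We define
$$\cZ:=\{v\in\cV:\ \eqref{ode}\text{ has an inner solution and an outer solution}\}.$$

\begin{lemma}\label{analytic}
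The set $\cZ$ is a closed complex analytic subset of $\cV$. For $v\in\cZ$ the inner and the outer solutions are unique up to a factor, and the line of inner solutions depends continuously on $v$.
\end{lemma}

\begin{proof}
We parametrize solutions by their Cauchy data $\xi\in\C^2$ at a point of $\Gamma$. A nonzero solution is inner if and only if it is single valued along $\Gamma$ and its Laurent coefficients of negative index vanish. For outer solutions, the coefficients of index at least $2$ must vanish. These conditions are linear in $\xi$ and holomorphic in $v$. So $\cZ$ is the common zero set of a family of $2\times2$ determinants, and it is analytic.

Two independent inner solutions would have a nonzero Wronskian holomorphic in $\Omega_1$, and then $h$ would extend holomorphically to $\oD$. With two independent outer solutions, $h$ would extend to a bounded holomorphic function outside $\D$. Since $h$ is real on $\de\D$, in both cases it would be constant. Continuity follows because the map from $v$ to the line of inner solutions has closed graph in $\cZ\times\C\mathbb P^1$.
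\end{proof}

For $v\in\cZ$, let $N(v)$ be the number of zeros of the inner solution in $\{|z|<r\}$, counted with multiplicity.

\begin{lemma}\label{embed}
There is an injective map from the set of solutions of \eqref{flat} into $\{v\in\cZ:\,N(v)=0\}$.
\end{lemma}

\begin{proof}
Let $y\in\cA^+$ solve $W(y)=h$, and let $y_1,y_2$ be as in Lemma \ref{basic}, e). The function $h/y_1^2$ is holomorphic in $\{r_0<|z|<1\}$. By \eqref{wronskian}, on $\de\D$ it is the derivative of $y_2/y_1$. So it has a single valued primitive that equals $y_2/y_1$ on $\de\D$. By Morera's theorem, $y_2$ extends holomorphically to $\{|z|>r_0\}$. By reflection, $y_1$ extends to $\{|z|<1/r_0\}$.

Differentiating $y_1y_2'-y_1'y_2=h$ we find that, near $\de\D$,
$$v:=\frac{y_1''-by_1'}{y_1}=\frac{y_2''-by_2'}{y_2}.$$
Now $y_1$ has no zeros for $|z|\leq1$, and $y_2$ has no zeros for $|z|\geq1$. Hence $Qv$ is entire. At infinity $y_2$ has a simple pole, so $y_2'/y_2$ and $y_2''/y_2$ tend to zero, and $v\in\cV$. Clearly $v\in\cZ$ and $N(v)=0$. By Lemma \ref{analytic}, $v$ determines $y$ up to a positive factor, which is fixed by $W(y)=h$.
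\end{proof}

The main step is the description of $\cZ$ at infinity.

\begin{proposition}\label{infinity}
Let $v_k\in\cZ$ with $\|v_k\|\to+\infty$. Along a subsequence, the inner solutions have no zeros on $\Gamma$, and $N(v_k)\to+\infty$.
\end{proposition}

\subsection{Proof of Proposition \ref{infinity}}

We pass to subsequences without further mention. Let $\lambda_k=\|v_k\|^{1/2}$, so that $v_k/\lambda_k^2\to q\in\cV\setminus\{0\}$. Let $\mathcal P$ be the set of zeros of $Q$; it does not meet $\Omega$.

\medskip

\emph{Step 1: Subharmonic limits.} Let $y_{1,k}$ and $y_{2,k}$ be inner and outer solutions. Put $X_{i,k}=(y_{i,k},\,y_{i,k}'/\lambda_k)$, normalized to have length one at a fixed point of $\Gamma$. These vectors solve
$$X'=\lambda_kM_kX,\qquad M_k=\begin{pmatrix}0&1\\ v_k/\lambda_k^2&b/\lambda_k\end{pmatrix}.$$
The functions $w_{i,k}:=\lambda_k^{-1}\log|X_{i,k}|$ are subharmonic in $\Omega_i$, and in $\Omega_i\setminus\mathcal P$ they satisfy
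\begin{equation}\label{grad}
2\de_zw_{i,k}=\frac{\langle M_kX_{i,k},X_{i,k}\rangle}{|X_{i,k}|^2}.
\end{equation}
The matrices $M_k$ are uniformly bounded on compact subsets of $\C\setminus\mathcal P$. Hence $w_{i,k}\to w_i$ locally uniformly in $\Omega_i\setminus\mathcal P$, where $w_i$ is subharmonic and locally Lipschitz.

By the maximum principle, $w_i$ is bounded above near the points of $\mathcal P\cap\Omega_i$. Likewise $w_2$ is bounded above near infinity, since $X_{2,k}/z$ is holomorphic there. So $w_1$ and $w_2$ extend to subharmonic functions on $\Omega_1$ and on $\Omega_2\cup\{\infty\}$.

Near a point of $\Omega_i\setminus\mathcal P$ where $q\neq0$, let $\phi$ and $y_k^\pm$ be given by Lemma \ref{wkb}, and write $y_{i,k}=c_k^+y_k^++c_k^-y_k^-$. The vectors $(1,\pm\phi')$ are independent, so $|X_{i,k}|$ is comparable to $\max_\pm|c_k^\pm y_k^\pm|$. Therefore, in that neighborhood,
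\begin{equation}\label{local}
w_i=\max\{\ell_i^+,\ell_i^-\},\qquad \ell_i^\pm=\alpha_i^\pm\pm\re\phi,
\end{equation}
where $\alpha_i^\pm=\lim\lambda_k^{-1}\log|c_k^\pm|\in[-\infty,+\infty)$. In particular,
\begin{equation}\label{eikonal}
4(\de_zw_i)^2=q\quad\text{a.e. in }\Omega_i.
\end{equation}

\medskip

\emph{Step 2: Reflection.} Let $\sigma(z)=r^2/\overline z$. The function
$$w(z):=w_1(z)+w_2(\sigma(z))$$
is subharmonic in $\Omega_1$. We claim that it is not constant in $\{|z|<r\}$. If it were, both summands would be harmonic there. By \eqref{eikonal}, $q$ would have no poles inside or outside $\Gamma$ and would vanish at infinity. Since $q$ has no poles on $\Gamma$ either, we would get $q=0$, which is false. Thus
\begin{equation}\label{strict}
w<\mu:=\max_\Gamma w\quad\text{in }\{|z|<r\}.
\end{equation}

In $\Omega$ we have $y_{1,k}y_{2,k}'-y_{1,k}'y_{2,k}=s_kh$ for some $s_k\in\C$. Define
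$$\kappa:=\lim\lambda_k^{-1}\log|s_k|\in[-\infty,+\infty).$$
Since $|s_kh|\leq\lambda_k|X_{1,k}||X_{2,k}|$, it follows that
\begin{equation}\label{lower}
w_1+w_2\geq\kappa\quad\text{in }\Omega.
\end{equation}

Suppose that $\mu>\kappa$, and take $x\in\Gamma$ with $w(x)=\mu$. Uniformly near $x$,
$$\frac{|\det(X_{1,k},X_{2,k})|}{|X_{1,k}||X_{2,k}|}\to0.$$
So the distance in $\C\mathbb P^1$ between the directions of $X_{1,k}$ and $X_{2,k}$ tends to zero. The right-hand side of \eqref{grad} is a uniformly Lipschitz function of that direction. Hence $w_1-w_2$ is constant near $x$, and this implies $w\circ\sigma=w$ near $x$. Then $w$ has a local maximum at $x$, so it is constant near $x$, against \eqref{strict}.

We conclude that $\mu\leq\kappa$. By \eqref{lower}, $\kappa$ is finite and $w=\kappa$ on $\Gamma$. Comparing $w$ with $\kappa+c\log(|z|/r)$ on an annulus, and using \eqref{strict}, we find $c>0$ such that
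\begin{equation}\label{hopf}
w((1-t)x)\leq\kappa-ct\qquad\text{for all }x\in\Gamma\text{ and small }t>0.
\end{equation}

\medskip

\emph{Step 3: Counting the zeros.} If $q(x)=0$ for some $x\in\Gamma$, then \eqref{eikonal} gives $w(z)-w(x)=O(|z-x|^{3/2})$, which contradicts \eqref{hopf}. So $q\neq0$ on $\Gamma$, and we can cover $\Gamma$ by finitely many neighborhoods where \eqref{local} holds for $i=1,2$.

We claim that $\ell_i^+\neq\ell_i^-$ at every $x\in\Gamma$ in such a neighborhood. Let $\psi=\re(\phi-\phi(x))$. By \eqref{local}, $w_j\geq w_j(x)-|\psi|$ for $j=1,2$. If $\ell_i^+(x)=\ell_i^-(x)$, then $w_i=w_i(x)+|\psi|$. For $z=(1-t)x$ we have $\psi(\sigma(z))=-\psi(z)+O(t^2)$, and so $w(z)\geq\kappa-O(t^2)$. This contradicts \eqref{hopf} again.

Hence, near each point of $\Gamma$, one of the two terms $c_k^\pm y_k^\pm$ is exponentially larger than the other. It follows that $w_1$ and $w_2$ are harmonic near $\Gamma$, that $y_{1,k}\neq0$ on $\Gamma$ for large $k$, and that
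$$\frac{y_{1,k}'}{\lambda_k\,y_{1,k}}\to2\de_zw_1\quad\text{uniformly on }\Gamma.$$
By \eqref{lower}, $w_1+w_2$ attains its minimum along $\Gamma$, so $\de_\nu w_2=-\de_\nu w_1$ there. Then \eqref{hopf} gives $2\de_\nu w_1=\de_\nu w>0$ on $\Gamma$. By the argument principle,
$$N(v_k)=\frac{\lambda_k}{2\pi}\Big(\int_\Gamma\de_\nu w_1+o(1)\Big)\to+\infty.$$
This proves the proposition. \qed

\subsection{Conclusion of the proof}

By Proposition \ref{infinity} there is $R>0$ such that the inner solution has no zeros on $\Gamma$ for every $v$ in
$$\cZ':=\{v\in\cZ:\,\|v\|\geq R\}.$$
By Lemma \ref{analytic} and the argument principle, $N$ is locally constant on $\cZ'$. In particular it is bounded by some $N_0\geq0$ on the compact set $\{v\in\cZ:\,\|v\|=R\}$. Consider
$$\cZ_0:=\{v\in\cZ:\,\|v\|\leq R\}\cup\{v\in\cZ':\,N(v)\leq N_0\}.$$
This set is closed, and so is its complement in $\cZ$, which is $\{v\in\cZ':\,N(v)>N_0\}$. Hence $\cZ_0$ is an analytic subset of $\cV$. It is bounded, again by Proposition \ref{infinity}. A compact analytic subset of a finite dimensional complex vector space is finite. Since $\cZ_0$ contains $\{N=0\}$, Theorem \ref{finite} follows from Lemma \ref{embed}. \qed

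\section{Appendix}

The following is a local form of the Liouville--Green approximation, see \cite[Chapter 6]{Olver}.

\begin{lemma}\label{wkb}
Let $b$ and $q_k$ be holomorphic in a neighborhood of $x$. Assume that $q_k\to q$ uniformly there, $q(x)\neq0$ and $\lambda_k\to+\infty$. Let $\phi$ satisfy $(\phi')^2=q$ and $\phi(x)=0$. Then, in a fixed neighborhood of $x$ and for large $k$, the equation $y''-by'=\lambda_k^2q_ky$ has solutions $y_k^\pm$ without zeros such that, uniformly,
$$\lambda_k^{-1}\log|y_k^\pm|\to\pm\re\phi,\qquad \frac{(y_k^\pm)'}{\lambda_k\,y_k^\pm}\to\pm\phi'.$$
\end{lemma}

\begin{proof}
Choose $\phi_k\to\phi$ with $(\phi_k')^2=q_k$ and $\phi_k(x)=0$. For a fixed small $\e>0$, the inverse of $\phi_k$ is defined near the disk $\{|\zeta|\leq\e\}$. The substitution
$$y(z)=\phi_k'(z)^{-1/2}\exp\Big(\frac12\int_x^zb\Big)\,Y(\phi_k(z))$$
transforms the equation into $Y''=(\lambda_k^2+\psi_k)Y$, with $\psi_k$ holomorphic and uniformly bounded on that disk. The function $Y=e^{\lambda_k\zeta}F(\zeta)$ is a solution provided that
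$$F(\zeta)=1+\frac1{2\lambda_k}\int_{-\e}^{\zeta}\big(1-e^{-2\lambda_k(\zeta-t)}\big)\psi_k(t)F(t)\,dt.$$
On the segment from $-\e$ to $\zeta$ we have $\re(\zeta-t)\geq0$, so the kernel is bounded. The contraction principle gives a holomorphic solution with $F=1+O(1/\lambda_k)$ and $F'=O(1)$. This defines $y_k^+$, and the change $\zeta\mapsto-\zeta$ gives $y_k^-$.
\end{proof}

\end{document}
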